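\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem*{maina}{Theorem A}
\newcommand{\K}{\mathrm{(K)}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\pd}{\operatorname{pd}}
\title[The Koh property of Gorenstein curves]{The Koh property of Gorenstein curves in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of V\'elez's theorem relating weak normality of a Gorenstein curve to the splitting of its module-finite extensions of finite projective dimension. The original proof of necessity applies in residue characteristic two and rests on operator identities checked by computer. We replace it with a bidiagonal presentation and a coordinatewise product. The construction needs only a fraction $q$ outside the base for which some power of $X-q$ has coefficients in the base. It therefore proves the equivalence in every positive residue characteristic, including the cases previously left open.
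\end{abstract}
\maketitle

\section{Introduction}
Rings are commutative and Noetherian. A module-finite extension $R\subseteq S$ \emph{splits} when there is an $R$-linear map $\rho:S\to R$ with $\rho(1)=1$. Over a regular ring there is always such a map \cite{Andre}, and Koh proposed replacing regularity of $R$ by finiteness of $\pd_RS$ \cite{Koh}. Following \cite{V26}, a local ring $R$ has the \emph{Koh property} $\K$ if all its module-finite extensions of finite projective dimension split. The extensions need not be reduced or torsion-free.

Rings without $\K$ were found by V\'elez \cite{V95} and by V\'elez and Fl\'orez \cite{VF}. Recently V\'elez proved three assertions about a one-dimensional Gorenstein local ring of residue characteristic $p>0$ \cite[Theorem~A]{V26}. Weak normality implies $\K$. The reverse implication holds if $p=2$ and the element $2$ either vanishes or is regular. Finally, for a ring of characteristic $p$, weak normality and $F$-purity coincide. We prove all three, and the restrictions in the second turn out to be unnecessary.

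\begin{maina}
A one-dimensional Gorenstein local ring $R$ of residue characteristic $p>0$ has $\K$ if and only if it is weakly normal. If $R$ has characteristic $p$, both conditions are equivalent to $F$-purity.
\end{maina}

The proof compares each condition with a single one: a fraction $q$ with $(X-q)^p\in R[X]$ must lie in $R$. Section~\ref{curves} treats sufficiency and $F$-purity. It keeps the determinant argument of \cite[Proposition~2.2]{V26}. One standard purity test takes the place of the conductor calculation and the local duality used there.

The main simplification is in necessity. In \cite[Section~3 and Appendix~A]{V26}, the nonsplit algebra is defined by three $5\times5$ matrices whose identities are verified by a script. It is then specialized to a quadratic extension of $R$, with separate choices in equal and mixed characteristic. In Section~\ref{construction} we first write down a module of projective dimension at most one on which $X$ acts generically as $q$. We multiply its elements coordinate by coordinate and adjoin an identity. Associativity and commutativity are then automatic, and the characteristic plays no role.

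No result of \cite{V26} is used in the proof of Theorem~A. The branch criterion and the higher-dimensional results of that paper are independent of its Theorem~A, and we do not reprove them.

\subsection*{Notation}
The total quotient ring of $R$ is $Q=Q(R)$. An integral extension is \emph{weakly subintegral} if it is bijective on spectra and its residue field extensions are purely inseparable. The ring $R$ is \emph{weakly normal} if it is reduced and is its own only module-finite weakly subintegral extension in $Q$. A homomorphism $R\to S$ is \emph{pure} if $L\to L\otimes_RS$ is injective for all $R$-modules $L$. A ring of characteristic $p$ is \emph{$F$-pure} if its Frobenius map, which need not be finite, is pure.

Besides the Auslander--Buchsbaum formula and Krull's intersection theorem, we use two textbook facts. An Artinian Gorenstein local ring is self-injective \cite[Theorem~18.1]{Mat}. A pure submodule with finitely presented quotient is a direct summand \cite[Theorem~7.14]{Mat}, so a pure module-finite extension splits.

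\section{Gorenstein curves and contracted ideals}\label{curves}
Throughout this section $(R,\m,k)$ is a one-dimensional Cohen--Macaulay local ring with $\operatorname{char}k=p>0$, and $x\in\m$ is a nonzerodivisor. The Gorenstein hypothesis is needed only for the following test, a special case of Hochster's argument in \cite{Ho}.

\begin{lemma}\label{pure}
Suppose $R$ is Gorenstein. A ring homomorphism $R\to S$ is pure if and only if $R/aR\to S/aS$ is injective for each nonzerodivisor $a\in R$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, then $R/x^nR\to S/x^nS$ splits for all $n\ge1$, because $R/x^nR$ is self-injective. Tensoring with a finite module $L$ shows that the kernel of $L\to L\otimes_RS$ lies in $\bigcap_nx^nL=0$. Direct limits give injectivity for all $L$.
\end{proof}

\subsection{Characteristic polynomials and weak normality}
\begin{proposition}\label{charpoly}
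Let $R\subseteq S$ be module-finite with $\pd_RS<\infty$. There is an integer $r\ge1$ such that $(X-b/a)^r\in R[X]$ whenever $a\in R$ is a nonzerodivisor and $b\in aS\cap R$.
\end{proposition}
\begin{proof}
The Auslander--Buchsbaum formula provides a resolution $0\to F_1\to F_0\to S\to0$ by finite free modules. Applied to the local factors of the Artinian ring $Q$, it also shows that $S\otimes_RQ$ is free of rank $r=\operatorname{rank}F_0-\operatorname{rank}F_1$. This module contains $Q$, so $r\ge1$.

Write $b=as$. Multiplication by $s$ lifts to endomorphisms of $F_0$ and $F_1$, with characteristic polynomials $\chi_0,\chi_1\in R[X]$. On $S\otimes_RQ$ it is the scalar $b/a$, so $\chi_0=\chi_1\cdot(X-b/a)^r$ in $Q[X]$. Division by the monic polynomial $\chi_1$ takes place in $R[X]$, and the assertion follows.
\end{proof}

The next lemma is a polynomial form of the root criterion \cite[Lemma~2.3]{V26}. The two cases in its proof are the elementary weakly subintegral extensions familiar from Yanagihara's work \cite{Ya}; see also \cite{Vi}.

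\begin{lemma}\label{wn}
Each of these conditions implies the other two.
\begin{enumerate}
\item $R$ is weakly normal.
\item If $q\in Q$ and $(X-q)^r\in R[X]$ for some $r\ge1$, then $q\in R$.
\item If $q\in Q$ and $(X-q)^p\in R[X]$, then $q\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $g=(X-q)^r\in R[X]$. Then $R[q]$ is finite over $R$, so any homomorphism from $R$ to an algebraically closed field extends to $R[q]$. The extension is unique, since the image of $q$ is the only root of the image of $g$. Thus exactly one prime of $R[q]$ lies over each prime of $R$, and its residue extension is purely inseparable. Hence (1) implies (2), which contains (3).

Assume (3), and suppose that $R\subsetneq C\subseteq Q$ is finite and weakly subintegral. Then $C$ is local, and its maximal ideal $\n$ contains $p$. Choose a nonzerodivisor $a\in\m$ with $aC\subseteq R$. As $C/aC$ is Artinian, some power of $\n$ lies in $R$.

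If $\n\not\subseteq R$, take the largest $j\ge1$ with $\n^j\not\subseteq R$, and take $q\in\n^j\setminus R$. Then $pq$ and all $q^i$ with $i\ge2$ lie in $\n^{j+1}\subseteq R$. If $\n\subseteq R$, then $C/\n$ is a proper purely inseparable extension of $R/\n=k$. So there is $q\in C\setminus R$ with $q^p\in R$, and moreover $pC\subseteq\n\subseteq R$. In both cases $(X-q)^p\in R[X]$, contrary to (3). Thus no such $C$ exists.

It remains to see that $R$ is reduced. If $z\in R$ and $z^2=0$, then $R[z/x^n]$ is finite over $R$ and has the same reduced ring. By what we just proved it equals $R$. Hence $z\in\bigcap_nx^nR=0$.
\end{proof}

\begin{proof}[Sufficiency and $F$-purity in Theorem A]
Let $R$ be Gorenstein. Suppose it is weakly normal, and let $R\subseteq S$ be module-finite with $\pd_RS<\infty$. Proposition~\ref{charpoly} and Lemma~\ref{wn}(2) give $aS\cap R=aR$ for every nonzerodivisor $a$. The extension is pure by Lemma~\ref{pure}, so it splits.

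In characteristic $p$, apply Lemma~\ref{pure} to Frobenius. It says that $R$ is $F$-pure exactly when $b^p\in a^pR$ implies $b\in aR$, for all $b\in R$ and all nonzerodivisors $a$. This is condition (3) of Lemma~\ref{wn}, since $(X-b/a)^p=X^p-b^p/a^p$.
\end{proof}

\section{Realizing a multiple root}\label{construction}
The construction in this section works over any base ring $R$.

\begin{theorem}[Realization of a multiple root]\label{realize}
Let $q\in Q(R)\setminus R$ satisfy $(X-q)^r\in R[X]$ for some $r\ge1$. Then $R$ has a nonsplit module-finite extension $S$ such that $\pd_RS\le1$ and $S\otimes_RQ(R)$ is free of rank $r$.
\end{theorem}

Write $q=b/a$ with $a$ a nonzerodivisor, and put
\[
 P=R[X],\qquad g=(X-q)^r,\qquad \ell=aX-b .
\]
Then $\ell^r=a^rg$ in $P$. Let $M$ be the $P$-module with generators $e_1,\dots,e_r$ and relations
\begin{equation}\label{relations}
 0=\ell e_1,\qquad ge_1=\ell e_2,\quad\dots,\quad ge_{r-1}=\ell e_r,\qquad ge_r=0 .
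\end{equation}

\begin{lemma}\label{module}
The module $M$ has the following properties.
\begin{enumerate}
\item $M[1/a]$ is free of rank $r$ over $R[1/a]$, and some power $c$ of $a$ satisfies $c\ell M=cgM=0$.
\item $M$ is finite over $R$, $g^rM=0$, and $\pd_RM\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Once $a$ is inverted, $\ell$ divides $g$. Read from left to right, the relations are then equivalent to $\ell e_1=\dots=\ell e_r=0$. Since $P[1/a]/(\ell)=R[1/a]$, the module $M[1/a]$ is free on $e_1,\dots,e_r$. The finitely many elements $\ell e_i$ and $ge_i$ vanish in it, so one power of $a$ kills them all in $M$. This proves (1).

Let $F$ be the module defined by \eqref{relations} with the first relation omitted. Its presentation matrix is square and triangular, with the nonzerodivisor $g$ on the diagonal. So $F$ has a filtration with $r$ quotients $P/(g)$. As $g$ is monic of degree $r$, the module $F$ is free of rank $r^2$ over $R$. In $F$ we have $g^je_i=\ell^je_{i+j}$, where $e_i=0$ for $i>r$. Therefore $g^rF=0$ and
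\[
 g^{r-1}\cdot\ell e_1=\ell^re_r=a^rge_r=0 .
\]
We obtain an exact sequence
\[
 P/(g^{r-1})\xrightarrow{\ 1\mapsto\ell e_1\ }F\longrightarrow M\longrightarrow0,
\]
whose first term is $R$-free of rank $r^2-r$. It remains to show that the first arrow is injective, and this may be checked after inverting $a$. By (1), its image then becomes projective of rank $r^2-r$. A surjection between finite projective modules of equal rank is bijective, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
Take $c$ as in Lemma~\ref{module}. Give $P^r$ the commutative, associative, $P$-bilinear product
\[
 (u_1,\dots,u_r)(v_1,\dots,v_r)=(cu_1v_1,\dots,cu_rv_r),
\]
and write $M=P^r/N$. All coefficients in \eqref{relations} lie in the ideal $(\ell,g)$, so
\[
 N\cdot P^r\subseteq c\,(\ell,g)P^r\subseteq N .
\]
The product therefore descends to $M$. The element $e=e_1+\dots+e_r$ satisfies $em=cm$ for all $m\in M$.

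Put $A=P/(g^r)$, which is finite free over $R$ and acts on $M$. Adjoin an identity in the usual way \cite{Do}: the module $A\oplus M$ is a commutative $A$-algebra under
\[
 (\alpha,m)(\beta,n)=(\alpha\beta,\ \alpha n+\beta m+mn).
\]
The element $z=(c,-e)$ annihilates $0\oplus M$, so the ideal it generates is just $Az$. Moreover $Az\simeq A$, since $c$ is a nonzerodivisor on $A$. The ring $S=(A\oplus M)/Az$ thus fits into an exact sequence
\[
 0\longrightarrow A\xrightarrow{\ (c,-e)\ }A\oplus M\longrightarrow S\longrightarrow0 .
\]
Hence $S$ is finite over $R$ and $\pd_RS\le1$. Inverting $a$ makes $c$ a unit, so $S[1/a]\simeq M[1/a]\simeq R[1/a]^r$ as modules. In particular $S$ is a faithful $R$-module, and $R\to S$ is injective.

In $S$ we have $c=e$, and so $c^2(aX-b)=c\ell e=0$. A retraction $\rho:S\to R$ would give $c^2(a\rho(X)-b)=0$ in $R$. Then $q=\rho(X)\in R$, a contradiction.
\end{proof}

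\begin{proof}[Necessity in Theorem A]
Suppose $R$ is not weakly normal. Lemma~\ref{wn} supplies $q\in Q\setminus R$ with $(X-q)^p\in R[X]$. Theorem~\ref{realize} with $r=p$ shows that $R$ does not have $\K$.
\end{proof}

\subsection{Comments and examples}
The extension just obtained has generic rank $p$, and no smaller rank is possible over a Gorenstein curve. Indeed, a nonsplit extension of finite projective dimension and generic rank $r$ yields $q\notin R$ with $(X-q)^r\in R[X]$, by Lemma~\ref{pure} and the proof of Proposition~\ref{charpoly}. Then $rq\in R$, so $p$ divides $r$.

The proof of necessity uses only that $R$ is Cohen--Macaulay of dimension one. Consequently the implication from $\K$ to seminormality in \cite[Theorem~B]{V26} also holds in every positive residue characteristic.

We were led to look for the module $M$ by Almkvist's theorem that characteristic polynomials determine classes in the Grothendieck group of endomorphisms \cite{Al}, together with the Thomason--Trobaugh criterion for extending perfect complexes \cite{TT}. Neither result enters the proof.

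\begin{example}[Cusps]
Let $k$ have characteristic $p>0$ and let $R=k[[t^2,t^3]]$. Then $t\notin R$ and $(X-t)^p=X^p-t^p\in R[X]$. So $R$ fails $\K$ for every $p$.
\end{example}

\begin{example}[Two cases left open]
Both situations below are raised in \cite[Example~4.7]{V26}. Let $R=\mathbf Z_p[z]/(z^2-p^nz)$ with $n\ge2$, and let $q=z/p\notin R$. Then $pq=z$, and $q^i=p^{n(i-1)-i}z\in R$ for $i\ge2$. Thus $(X-q)^p\in R[X]$, and $R$ fails $\K$ at odd primes as well as at two.

In $R=(\mathbf Z/4)[[t]]$ the element $2$ is a nonzero zerodivisor. The fraction $q=2/t\notin R$ has $(X-q)^2=X^2$, so this ring fails $\K$ too.
\end{example}

\section*{Declaration of generative AI use}
This note and its proofs were produced by an AI system. No step depends on a machine computation.

\begin{thebibliography}{99}
\bibitem{Al} G. Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra \textbf{28} (1974), 375--388.
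\bibitem{Andre} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.
\bibitem{Do} J. L. Dorroh, \emph{Concerning adjunctions to algebras}, Bull. Amer. Math. Soc. \textbf{38} (1932), 85--88.
\bibitem{Ho} M. Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. \textbf{231} (1977), 463--488.
\bibitem{Koh} J. Koh, \emph{The direct summand conjecture and behavior of codimension in graded extensions}, Ph.D. thesis, University of Michigan, 1983.
\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge University Press, 1986.
\bibitem{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 247--435.
\bibitem{V95} J. D. V\'elez, \emph{Splitting results in module-finite extension rings and Koh's conjecture}, J. Algebra \textbf{172} (1995), 454--469.
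\bibitem{V26} J. D. V\'elez, \emph{Splitting module-finite extensions over singular local rings}, arXiv:2611.14347 (2026).
\bibitem{VF} J. D. V\'elez and R. Fl\'orez, \emph{Failure of splitting from module-finite extension rings}, Beitr\"age Algebra Geom. \textbf{41} (2000), 345--357.
\bibitem{Vi} M. A. Vitulli, \emph{Weak normality and seminormality}, arXiv:0906.3334 (2009).
\bibitem{Ya} H. Yanagihara, \emph{Some results on weakly normal ring extensions}, J. Math. Soc. Japan \textbf{35} (1983), 649--661.
\end{thebibliography}
\end{document}
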